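# Reconstructing normal networks from small subtrees: optimal time, arbitrary degrees, and a conjecture of Francis and Semple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linz and Semple proved that a binary normal network on $n$ leaves is determined by its displayed caterpillars on three and four leaves, and reconstructed it in $O(n^{13})$ time. We reconstruct it from the same data in $O(n^2)$ time and prove a matching lower bound. We also remove the hypothesis that the network is binary: if all in-degrees are at most $d$, then displayed trees on at most $d+2$ leaves suffice, and $d+1$ leaves do not. Finally, we prove the conjecture of Francis and Semple that triples alone distinguish binary normal networks without near-sibling reticulations.

## 1. Introduction

A *network* on a set $X$ of size $n\ge2$ is an acyclic digraph with one source (the root) and no parallel arcs, in which every vertex is one of the following:

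- a *leaf*, of in-degree 1 and out-degree 0;
- a *tree vertex*, of in-degree at most 1 and out-degree at least 2;
- a *reticulation*, of in-degree at least 2 and out-degree 1.

The leaves are the elements of $X$, and isomorphisms fix $X$. A network is *semi-binary* if all tree vertices have out-degree 2, and *binary* if, in addition, all reticulations have in-degree 2.

A *tree arc* is an arc whose head is not a reticulation. An arc $(u,v)$ is a *shortcut* if there is another directed path from $u$ to $v$. A network is *normal* if it has no shortcut and every non-leaf vertex is the tail of a tree arc.

A *switching* $\sigma$ of a network $N$ chooses one incoming arc at each reticulation, giving a spanning tree $N_\sigma$. For $Y\subseteq X$, take the minimal subtree of $N_\sigma$ connecting $Y$ and suppress its vertices of in-degree and out-degree 1. The result is a tree *displayed* by $N$ on $Y$. Multifurcations are not resolved. The *triple* $ab|c$ is the tree $((a,b),c)$, and a *quad* is a tree $(((a,b),c),z)$.

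### Previous results

Linz and Semple [5, Theorem 2] proved that two binary normal networks with the same sets $\mathcal R$ and $\mathcal Q$ of displayed triples and quads are isomorphic. Their reconstruction algorithm takes $O(n^5|\mathcal R|+n^6|\mathcal R||\mathcal Q|)=O(n^{13})$ time. They also showed that triples alone do not suffice.

A binary network has *near-sibling reticulations* if both ends of some tree arc are parents of reticulations. It has *near-stack reticulations* if the child of some reticulation is a tree vertex that is a parent of a reticulation. Francis and Semple [2, Theorem 1.3] proved that triples distinguish binary normal networks with neither configuration. They conjectured that excluding near-siblings is enough [2, Conjecture 1.4].

Other reconstruction theorems use different data: the possibly exponentially many trees displayed on all of $X$ [1, 7], subnetworks on three leaves [6], or comparisons of least common ancestors in the network itself [4]. To our knowledge, the running time in [5] has not been improved, and the theorem has not been extended to non-binary normal networks.

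### New results

A *membership query* asks whether a given tree is displayed, and costs unit time. The input is always assumed to come from a network of the stated class.

**Theorem 1.**

(a) A binary normal network can be reconstructed deterministically in $O(n^2)$ time, using membership queries for triples and quads only.

(b) Fix $k\ge3$. Any randomised adaptive algorithm that reconstructs every binary normal network with probability at least $2/3$ needs $\Omega(n^2)$ queries in the worst case. This holds even if a query names any set of at most $k$ leaves and receives all trees displayed on it.

If $\mathcal R$ and $\mathcal Q$ are given as lists, loading them into a lookup table makes the algorithm linear in the input size, which is $O(n^4)$.

**Theorem 2.** Fix $d\ge2$.

(a) Let $N$ be a normal network with in-degrees at most $d$ and arbitrary out-degrees. Every normal network on $X$ that displays the same trees as $N$ on at most $d+2$ leaves is isomorphic to $N$. Using membership queries for such trees, $N$ can be reconstructed in $O(n^3)$ time, and in $O(n^2)$ time if it is semi-binary.

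(b) There are arbitrarily large pairs of non-isomorphic semi-binary normal networks, with all reticulations of in-degree $d$, that display the same trees on at most $d+1$ leaves.

We do not claim that the cubic bound in Theorem 2(a) is optimal.

**Theorem 3.** Two binary normal networks on $X$ without near-sibling reticulations are isomorphic if and only if they display the same triples.

The proofs in [2, 5] remove leaves from the bottom of the network. We instead build the network from the root, one tree component at a time. Visibility sets, and the use of an extra leaf to control a reticulation, come from [5]. The decomposition into tree components is standard (see [3]), and Willson [7] works from the root with full displayed trees. All proofs below are self-contained.

## 2. Preliminaries

Throughout, $N$ is normal and paths are directed. A vertex is an ancestor and a descendant of itself. Two vertices are *comparable* if one is an ancestor of the other. For a vertex $v$, define:

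- $C(v)$, the set of leaves reachable from $v$;
- $C_\sigma(v)$, the set of leaves reachable from $v$ in $N_\sigma$;
- $V(v)$, the set of leaves $x$ such that every path from the root to $x$ contains $v$;
- $L(v)$, the set of leaves reachable from $v$ by tree arcs.

We use the following facts freely.

**Lemma 4.**

(a) Distinct parents of a vertex are incomparable, as are distinct children.

(b) $\emptyset\ne L(v)\subseteq V(v)\subseteq C_\sigma(v)\subseteq C(v)$. If $u$ and $v$ are incomparable, then $V(v)\cap C(u)=\emptyset$.

(c) If $V(u)\cap V(v)\neq\emptyset$, then $u$ and $v$ are comparable. If $u$ is the ancestor, then $V(v)\subseteq V(u)$.

(d) Every set of arcs with distinct heads lies in some $N_\sigma$. In particular, for each $v$ there is a switching with $C_\sigma(v)=C(v)$.

*Proof.* A failure of (a) gives a shortcut. The inclusions in (b) follow from the definitions. If $x\in V(v)\cap C(u)$, a path from the root through $u$ to $x$ contains $v$, so $u$ and $v$ are comparable. In (c), a path from the root to $v$ avoiding $u$ would extend to a path avoiding $u$ and ending in $V(u)\cap V(v)$. For (d), make the remaining choices arbitrarily. For its last assertion, start with a spanning out-tree of the descendants of $v$. ∎

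Write $[a,b,\dots]_\sigma$ for $C_\sigma(w)$, where $w$ is the least common ancestor of the listed leaves in $N_\sigma$. For distinct leaves $a,b,c$ and a possibly empty set $Z$ of other leaves, we use three *tests*:

- $\langle ab|Z\rangle$: some $\sigma$ has $[a,b]_\sigma\cap Z=\emptyset$.
- $\langle ab|c|Z\rangle$: some $\sigma$ has $c\notin[a,b]_\sigma$ and $[a,b,c]_\sigma\cap Z=\emptyset$.
- $\langle ab;c|Z\rangle$: some $\sigma$ has $c\in[a,b]_\sigma$ and $[a,b]_\sigma\cap Z=\emptyset$.

Each test depends only on the trees displayed on the leaves it names. A test of bounded size therefore costs $O(1)$ membership queries. The second test asks for a triple when $Z=\emptyset$ and for a quad when $|Z|=1$. If $N$ is semi-binary, its displayed trees are binary, so

$$\langle ab;c|Z\rangle\iff\langle ac|b|Z\rangle\ \text{ or }\ \langle bc|a|Z\rangle.\tag{1}$$

**Lemma 5.** Suppose $W=W_1\cup\dots\cup W_j$ and each $W_i$ has a *private* element, one lying in no other set of this cover. Given the relation "$x$ and $y$ lie in a common $W_i$", the $j$ sets of private elements can be found in $O(|W|^2)$ time.

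*Proof.* The relation gives the union $\Gamma(x)$ of the sets containing $x$. Among the elements outside all sets found so far, choose $x$ with $|\Gamma(x)|$ least, and let $x\in W_i$. If $x$ were not private, $\Gamma(x)$ would properly contain $W_i$, and a private element of $W_i$ would be a better choice. Thus $\Gamma(x)=W_i$, and its private elements are its members $y$ with $|\Gamma(y)|=|W_i|$. Repeat until $W$ is covered. ∎

## 3. Recovering a component from triples

Deleting all arcs into reticulations splits $N$ into rooted trees, its *components*. The *top* of a component is a reticulation or the root of $N$. Its *shape* is obtained by suppressing the vertices that have in-degree and out-degree 1 within it.

**Lemma 6.** The shape of the component with top $t$ can be computed from $V(t)$ and the displayed triples. If the components are presented with ancestors before descendants, the total time for all of them is $O(n^3)$. It is $O(n^2)$ if $N$ is semi-binary.

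*Proof.* Every path from a non-leaf vertex $v$ to a leaf of $V(v)$ starts with a tree arc. Otherwise its second vertex has another parent, incomparable with $v$, through which we could avoid $v$. Hence, if $v$ has only one non-reticulation child $v'$, then $V(v)=V(v')$.

It therefore suffices to solve the following problem, fewer than $n$ times in all. Given $W=V(v)$, where $v$ has non-reticulation children $v_1,\dots,v_j$ with $j\ge2$, find the sets $V(v_i)$.

The sets $W_i=W\cap C(v_i)$ cover $W$, and the private elements of $W_i$ form the non-empty set $V(v_i)$. Call a pair $\{a,b\}\subseteq W$ *split* if it lies in no $W_i$.

- If $\{a,b\}$ is split, its least common ancestor is $v$ in every switching. So $ab|x$ is displayed for no $x\in W$.
- If $\{a,b\}\subseteq W_i$, then $ab|x$ is displayed for every $x\in W\setminus W_i$.

In a *match* of $P=\{a,b\}$ against a pair $Q$, let $P$ lose if $ab|x$ is displayed for some $x\in Q\setminus P$, and win otherwise. A split $P$ always wins. A non-split $P$ always loses to a split $Q$. So any knockout tournament among all pairs in $W$ is won by a split pair, and one match against that winner tells whether any given pair is split. Lemma 5 now finds the sets $V(v_i)$ in $O(|W|^2)$ time. This gives the cubic bound.

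Suppose $N$ is semi-binary, so $j=2$. A split pair is $\{a_1,a_2\}$ with $a_i\in V(v_i)$, and $V(v_i)$ consists of the $x$ for which $\{x,a_{3-i}\}$ is split. Once a split pair is known, $O(|W|)$ time suffices. It remains to run all the tournaments in $O(n^2)$ total time.

A *table* for a set $W$ of size $m$ is a quadtree on the array $W\times W$, padded so that its side is a power of two. Each off-diagonal cell holds its pair. Each inner node holds the winner of a knockout among the at most four pairs held by its children.

Building a table costs $O(m^2)$. Deleting an element empties one row and one column. This affects $O(m/2^h)$ nodes at height $h$, so it costs $O(m)$. The outcome of a match does not depend on $W$, so the result is a valid tournament for the smaller set. Thus a table costs $O(m^2)$ over its whole life, including all deletions.

The first set processed is $X$. By Lemma 4(c), each later set $W'$ is contained in or disjoint from each earlier one. Let $W$ be the latest earlier set containing $W'$. Different sets $W'$ with the same $W$ are disjoint.

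If $|W'|>|W|/2$, let $W'$ take over the table of $W$ by deleting $W\setminus W'$. At most one set does this. Otherwise build a new table and charge its cost to the at least $|W'|^2$ pairs in $W'\times(W\setminus W')$. A pair $(x,y)$ can be charged only by the first set containing $x$ but not $y$. The total cost is therefore $O(n^2)$. ∎

## 4. The reconstruction algorithm

### 4.1 Stages, sites and exits

A *stage* is a non-empty union $H$ of components that contains all parents of its vertices. We regard it as an induced subgraph of $N$. Vertices outside $H$ are *unplaced*. Let $K$ be the network obtained from $H$ by suppressing the vertices of in-degree and out-degree 1. Parents of reticulations of $H$ are not suppressed. Each vertex $v$ of $K$ has the same set $L(v)$ in $K$ as in $N$.

The *sites* are the tree vertices and tree arcs of $K$. Each tree vertex of $N$ in $H$ *lies in* one site: itself, or the arc into which it was suppressed. Write $s\succ s'$ if a path of $K$ passes through $s$ and later through $s'$. Vertices lying in sites $s$ and $s'$ are comparable exactly when $s\succeq s'$ or $s'\succeq s$.

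For each site $s$, fix a leaf $z_s\in L(v)$, where $v=s$ if $s$ is a vertex and $v$ is the head of $s$ otherwise. Then $z_s\in L(u)$ for every $u$ lying in $s$.

An *exit arc* of an unplaced leaf $b$ is an arc $(u,q)$ with $u\in H$, $q\notin H$ and $b\in C(q)$. Here $q$ is a reticulation and $u$ is a tree vertex. We call $u$ an *exit* of $b$.

An unplaced reticulation is *ready* if all its parents are in $H$. Every unplaced vertex has a ready ancestor, and the parents of a ready ancestor of $b$ are exits of $b$. No path re-enters $H$. So if $r$ is ready and $b\in V(r)$, the exit arcs of $b$ are exactly the arcs into $r$.

For an unplaced leaf $b$, put

$$M(b)=\{s:\ s\succeq s'\text{ for some site }s'\text{ containing an exit of }b\}.$$

If $s$ is a vertex, put $\hat s=s$. If $s$ is an arc $(w,v)$, let $\hat s$ be the child of $w$ on the corresponding path of $N$. Then

$$s\in M(b)\iff b\in C(\hat s).\tag{2}$$

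In this section $d\ge2$ bounds the in-degrees of $N$.

**Lemma 7.** Given $K$, whether $s\in M(b)$ can be decided by one test of the second or third kind, on at most $d+2$ leaves.

*Proof.* First let $s=(w,v)$, where $w$ is a reticulation with parents $p_1,\dots,p_j$. Choose $a\in L(v)$ and $y_i\in L(p_i)$. We claim that $b$ belongs to $C(\hat s)=C(w)$ if and only if $\langle ab|y_1|\{y_2,\dots,y_j\}\rangle$ holds.

If $b\in C(w)$, take a switching containing $(p_1,w)$ and a path from $w$ to $b$. It is a witness, since $y_1\notin C(w)$ and $y_i\notin C(p_1)$ for $i>1$. If $b\notin C(w)$, then $[a,b]_\sigma$ contains $y_i$ whenever $\sigma$ chooses $(p_i,w)$, so there is no witness.

Now let $w$ be a tree vertex of $K$ and let $e=(w,v)$ be a tree arc of $K$. We treat $s=w$ and $s=e$ together. Choose another child $v'$ of $w$ in $K$, and let $t$ be the corresponding child of $w$ in $N$. Choose $a\in L(v)$ and $y\in L(v')$. If $t=v'$ is a reticulation, let $Z$ contain one leaf of $L(p)$ for each parent $p\ne w$ of $t$. Otherwise let $Z=\emptyset$.

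By Lemma 4, $a\notin C(t)$ and $Z\cap C(w)=\emptyset$. If $N_\sigma$ contains $(w,t)$, the least common ancestor of $a$ and $y$ is $w$. If it contains another arc $(p,t)$, then $[a,y]_\sigma\supseteq L(p)$. Thus $[a,y]_\sigma$ avoids $Z$ exactly when $N_\sigma$ contains $(w,t)$. We obtain

$$b\in C(w)\iff\langle ay;b|Z\rangle,\qquad b\in C(\hat e)\iff\langle ab|y|Z\rangle.$$

Indeed, a witness for either test uses $(w,t)$. In the first test it has $b\in C_\sigma(w)$. In the second it puts the least common ancestor of $a,b$ strictly below $w$ on the path to $a$.

Conversely, take a path from $w$ to $b$, through $\hat e$ in the second case. It cannot enter $t$ by an arc other than $(w,t)$, as there are no shortcuts. So this path and $(w,t)$ extend to a switching, which is a witness. ∎

### 4.2 Finding a ready reticulation

Choose an unplaced leaf $b_0$ with $|M(b_0)|$ least. Put $M=M(b_0)$, and let $E$ be the set of unplaced leaves $b$ with $M(b)=M$. Let $s_1,\dots,s_\delta$ be the minimal sites of $M$. Write $z_i=z_{s_i}$ and $Z=\{z_1,\dots,z_\delta\}$.

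Call a ready ancestor $r$ of a member of $E$ *relevant*. For $b\in V(r)$ we have $M(b)\subseteq M$, so $V(r)\subseteq E$ by minimality. The parents of $r$ are pairwise incomparable. Hence $r$ has exactly one parent in each $s_i$ and no other parent. In particular, $2\le\delta\le d$, and every member of $E$ has an exit in every $s_i$. A vertex lying in $s_i$ is an ancestor of $z_i$ and of no other member of $Z$.

**Lemma 8.** Let $(u,q)$ be an exit arc of a member of $E$, and let $r$ be a ready ancestor of $q$. Then $u$ lies in some $s_i$. If $q\ne r$, then $u$ is a proper descendant of the parent of $r$ in $s_i$.

*Proof.* The reticulation $r$ is relevant, so assume $q\ne r$. The site of $u$ belongs to $M$, so it is $\succeq s_i$ for some $i$. Thus $u$ is comparable with the parent $u_i$ of $r$ in $s_i$. If $u$ were an ancestor of $u_i$, the path through $u_i$ and $r$ would make $(u,q)$ a shortcut. So $u$ is a proper descendant of $u_i$, and its site is $s_i$. ∎

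**Lemma 9 (filtering).** Let $F\subseteq E$ and $i$ be given. Suppose that every exit in $s_i$ of a member of $F$ is a descendant of a vertex $u^*$ lying in $s_i$. Let $G$ be the set of members of $F$ whose only exit in $s_i$ is $u^*$, and suppose $G\ne\emptyset$. Then $G$ can be found, without knowing $u^*$, by $O(|F|)$ tests of the second kind on $\delta+2$ leaves.

*Proof.* For distinct $b,c\in F$, write $b\to c$ if $\langle z_ib|c|Z\setminus\{z_i\}\rangle$ holds.

*If $b\in G$, then $b\not\to c$ for all $c$.* Suppose $\sigma$ is a witness. The least common ancestor of $z_i,b,c$ in $N_\sigma$ is in $H$. If the path from it to $b$ or $c$ leaves $H$ in $s_j$, then $z_j\in[z_i,b,c]_\sigma$. By Lemma 8, both paths therefore leave $H$ in $s_i$. The path to $b$ leaves at $u^*$, and the path to $c$ leaves at or below $u^*$. So $c\in C_\sigma(u^*)=[z_i,b]_\sigma$, a contradiction.

*If $b\notin G$ and $c\in G$, then $b\to c$.* The leaf $b$ has an exit $u$ in $s_i$ strictly below $u^*$. Take paths from $u$ to $b$ and from $u^*$ to $c$, both starting with exit arcs. They are disjoint, since otherwise $u$ would be an exit of $c$. A switching containing both has $c\notin C_\sigma(u)=[z_i,b]_\sigma$ and $[z_i,b,c]_\sigma=C_\sigma(u^*)$. It is therefore a witness.

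Now scan $F$, replacing the current element $b$ by the next element $c$ whenever $b\to c$. The final element $c$ is in $G$, and $G$ consists of $c$ and the other elements $b$ with $b\not\to c$. ∎

**Lemma 10.** Given $E$ and the sites $s_i$, we can find $V(r)$ for some relevant $r$ using tests on at most $d+2$ leaves. For fixed $d$, this takes $O(n^2)$ time. If $N$ is semi-binary, it takes $O(n)$ time and uses only tests of the second kind.

*Proof.* We first find a set $F$ such that, for some relevant $r$,

$$V(r)\subseteq F\subseteq E,\quad\text{and $r$ is the only ready ancestor of each member of }F.\tag{3}$$

*General case.* The sets $E\cap C(r)$, for relevant $r$, cover $E$, and the elements of $V(r)$ are private. Two leaves $b,c\in E$ lie in a common set if and only if $\langle bc|Z\rangle$ holds. The forward implication follows from $C(r)\cap Z=\emptyset$.

Conversely, in a witnessing switching the least common ancestor of $b,c$ is unplaced. Otherwise it lies above an exit of $b$, and hence above some $z_i$. Any ready ancestor of this unplaced vertex gives a common set. Lemma 5 now finds the private elements of one set of the cover, and we take these as $F$.

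*Semi-binary case.* Let $u^*$ be the highest exit in $s_1$ of any member of $E$, and let $r$ be its unique reticulation child. Then $r$ is ready, since otherwise Lemma 8 gives a higher exit in $s_1$. Lemma 9, applied to $E$ with $i=1$, returns a set $F\supseteq V(r)$. Every ready ancestor of a member of $F$ has $u^*$ as its parent in $s_1$, and so equals $r$.

In either case, let $u_i$ be the parent of $r$ in $s_i$. By (3) and Lemma 8, we may apply Lemma 9 successively for $i=1,\dots,\delta$, with $u^*=u_i$, each time replacing $F$ by $G$. All of $V(r)$ survives. A surviving leaf has no exits other than $u_1,\dots,u_\delta$, so by Lemma 8 all its exit arcs enter $r$. The final set is thus $V(r)$. ∎

### 4.3 Proof of Theorems 1(a) and 2(a)

Start with the root component. Its top has visibility set $X$, so Lemma 6 gives $K$. While unplaced leaves remain, do the following.

1. Update the sets $M(b)$ using Lemma 7.
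2. Find $E$ and $s_1,\dots,s_\delta$.
3. Find $V(r)$ for a relevant $r$ by Lemma 10, and then the shape of its component by Lemma 6.
4. Add this shape to $K$. For each $i$, add an arc to $r$ from $s_i$ if $s_i$ is a vertex, and from a new vertex subdividing $s_i$ otherwise.

The result is the network $K$ of the stage obtained by adding the component of $r$. After fewer than $n$ rounds, $K=N$.

Only $O(dn)$ sites are ever created. The vertex $\hat s$ does not change while $s$ exists, so by (2) each site is tested against each leaf at most once. For fixed $d$, Step 1 costs $O(n^2)$ in total, including maintaining the numbers $|M(b)|$.

Step 2 costs $O(n)$ per round. One traversal of $K$ finds the minimal sites of $M$. A leaf $b$ is in $E$ exactly when $|M(b)|=|M|$ and $M(b)$ contains all these sites.

Lemmas 6 and 10 now give total time $O(n^3)$, or $O(n^2)$ in the semi-binary case. If $N$ is binary, then by (1) every test used reduces to triples and quads. This proves Theorem 1(a).

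The general version of the algorithm is deterministic, does not need to know $d$, and is correct on every normal network. On $N$ it uses only tests with at most $d+2$ leaves. It therefore runs identically on any normal network displaying the same trees of these sizes. This proves Theorem 2(a). ∎

## 5. Proof of Theorem 3

Let $N$ and $N'$ be binary normal networks without near-sibling reticulations that display the same triples. Write $V'$ for visibility sets in $N'$. By Lemma 6, the two root components have the same shape.

Suppose stages $H$ of $N$ and $H'$ of $N'$ give the same network $K$, on a leaf set $S\ne X$. We shall find ready reticulations $r$ of $N$ and $r'$ of $N'$ whose parents lie in the same sites and which satisfy $V(r)=V'(r')$. Lemma 6 then extends both stages in the same way, and the theorem follows by induction.

Call a tree arc of $K$ *free* if its head is a leaf or has two non-reticulation children. In a binary network, all exits are suppressed in $K$. Since there are no near-siblings, every exit lies in a free arc, and in each of $N,N'$ an arc contains at most one exit. An exit has exactly one reticulation child.

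**Profiles.** For a tree arc $e$ of $K$, subdivide $e$ and attach a new leaf $*$. Let $P(e)$ be the set of triples containing $*$ that the resulting network displays. For an unplaced leaf $b$, let $P(b)$ be the set of displayed triples on $b$ and two leaves of $S$, with $b$ renamed $*$.

The set $P(b)$ is the same in $N$ and $N'$. In either network it is the union of the $P(e)$ over the arcs $e$ containing an exit of $b$, because the choices of a switching inside and outside the stage are independent. Abbreviate $z_ez_f|z_g$ to $ef|g$. We need three facts about tree arcs of $K$.

**(P1)** If $e$ is free and $e\succ f$, then $P(f)$ contains a triple that belongs to $P(g)$ only if $e\succ g$.

Indeed, the head $v$ of $e$ has non-reticulation children $v_1,v_2$, say with $(v,v_1)\succeq f$. For $y_i\in L(v_i)$ we have $y_1{*}|y_2\in P(f)$. This triple cannot be displayed unless $*$ is a descendant of $v$.

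**(P2)** If $e,f$ are incomparable, the only triple on $\{*,z_e,z_f\}$ in $P(e)$ is $z_e{*}|z_f$.

**(P3)** If $e,f,g$ are pairwise incomparable, the triples on $\{*,z_f,z_g\}$ in $P(e)$ are those displayed by $K$ on $\{z_e,z_f,z_g\}$, with $z_e$ renamed $*$.

Both hold because the parent of $*$ is an ancestor of $z_e$ in every switching, and is not an ancestor of $z_f$ or $z_g$.

Let $P$ be inclusion-minimal among the sets $P(b)$. In this section, let $E$ be the set of unplaced leaves with $P(b)=P$. Suppose $q$ is a ready ancestor of a member of $E$, in either network, with parents in arcs $f_1,f_2$. These arcs are free and incomparable. By minimality, the visibility set of $q$ lies in $E$ and

$$P=P(f_1)\cup P(f_2).\tag{4}$$

Fix one such reticulation $r$ in $N$, with arcs $e_1,e_2$. Call a free arc $f$ *middle* if it is incomparable with both $e_1$ and $e_2$ and $P(f)\subseteq P$.

**Claim 1.** If $f$ is middle, then $fe_1|e_2$ and $fe_2|e_1$ are displayed, but $e_1e_2|f$ is not. Distinct middle arcs $f,g$ are incomparable, and $fg|e_1$ or $fg|e_2$ is displayed.

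*Proof.* By (P2), $z_{e_1}z_{e_2}|{*}\notin P$, so $e_1e_2|f$ is not displayed, by (P3). The triple $z_f{*}|z_{e_2}$ lies in $P(f)$ but not in $P(e_2)$. Hence it lies in $P(e_1)$, giving $fe_1|e_2$. Symmetrically we get $fe_2|e_1$. If $f\succ g$, then (P1) gives $f\succ e_1$ or $f\succ e_2$, which is false. So $f$ and $g$ are incomparable.

Let $Y=\{z_{e_1},z_{e_2},z_f,z_g\}$. The root of every tree displayed on $Y$ separates $z_{e_1}$ from $z_{e_2}$. Suppose neither $fg|e_1$ nor $fg|e_2$ is displayed. Then every such tree is one of

$$((z_{e_1},z_f),(z_{e_2},z_g)),\qquad((z_{e_1},z_g),(z_{e_2},z_f)),$$

and both occur by the first assertion.

Changing one choice at a time, we find switchings that give these two trees and differ at a single reticulation $q$. Let $A$ be the set of leaves of $Y$ below $q$, which is the same in both switchings. The two trees agree on $A$ and on $Y\setminus A$. Moreover, $A$ is empty or is the leaf set of a pendant subtree of both trees, so $|A|\in\{0,1,4\}$. But the two trees disagree on every three leaves, a contradiction. ∎

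**Claim 2.** In (4), $\{f_1,f_2\}=\{e_1,e_2\}$.

*Proof.* By (P1) and (4), neither $e_i\succ f_j$ nor $f_j\succ e_i$ is possible. So each $f_j$ is $e_1$, $e_2$ or a middle arc. By (P2) and (4), $z_{f_1}z_{f_2}|{*}\notin P$. If one or both of $f_1,f_2$ were middle, Claim 1 would give $f_1f_2|e_i$ for some $e_i\notin\{f_1,f_2\}$. By (P3), this puts $z_{f_1}z_{f_2}|{*}$ in $P$, a contradiction. ∎

Thus $N'$ has a ready reticulation $r'$ with parents in $e_1,e_2$. Also, $r$ and $r'$ are the only ready ancestors of members of $E$ in their respective networks.

Consider an exit arc $(u,q)$ of a member of $E$, in either network, with $q\notin\{r,r'\}$. Then $u$ lies in a middle arc. Indeed, its arc $f$ is free and has $P(f)\subseteq P$. By (P1), $e_i\succ f$ is impossible. Since $r$ or $r'$ is an ancestor of $q$, the relation $f\succeq e_i$ would make $(u,q)$ a shortcut.

**Claim 3.** $V(r)=V'(r')$.

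*Proof.* By symmetry, it suffices to rule out a leaf $b\in V(r)\setminus V'(r')$. In $N'$, let $q$ be the first unplaced vertex that lies on every path from the root to $b$. It is a reticulation other than $r'$. Let its parents be $u_1,u_2$, and choose $a_i\in L(u_i)$ in $N'$. If $u_i\in H'$, then it lies in a middle arc $f_i$, and we choose $a_i=z_{f_i}$. Every switching of $N'$ gives $a_1b|a_2$ or $a_2b|a_1$. So $a_1a_2|b$ is not displayed.

Suppose $u_i$ is unplaced. In $N'$, every exit of $a_i$ is an exit of $b$, so $a_i\in E$. No unplaced vertex of $N'$ lies on all paths from the root to $\{a_i,b\}$: it would be a descendant of $q$, whereas $a_i$ is not. By Menger's theorem, there are paths from $H'$ to $a_i$ and to $b$ that are disjoint outside $H'$.

These paths leave $H'$ in distinct arcs $f$ and $g$, respectively. Each of these arcs is $e_1$, $e_2$ or middle, so they are incomparable. Hence $a_iz_f|b$ is displayed. It follows that $a_i\notin V(r)$, since otherwise every switching of $N$ would give $a_ib|z_f$. Therefore $N$ has a path to $a_i$ that avoids $r$ and leaves $H$ in a middle arc, which we call $f_i$.

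Now work in $N$. Choose arcs into unplaced reticulations so as to follow this path to each unplaced $a_i$. If two such paths meet outside $H$, reroute the second along the first up to their last common vertex, so that $f_1=f_2$. The choices in $H$ and at $r$ remain free, and $b$ is below $r$ in every switching.

If $f_1=f_2$, any completion gives $a_1a_2|b$. Otherwise, by Claim 1, choose a switching of $K$ giving $f_1f_2|e_j$ for some $j$, and choose the parent of $r$ in $e_j$. This again gives $a_1a_2|b$, a contradiction. ∎

This completes the induction. The converse implication of Theorem 3 is immediate. ∎

## 6. Lower bounds

### 6.1 Layered networks

Take *nodes* arranged in layers $0,1,2,\dots$, where each node of layer $j\ge1$ has at least two *predecessors* in layer $j-1$. Start with a binary tree whose leaves include the nodes of layer 0. Insert the other nodes one at a time, layer by layer. To insert $x$, create a reticulation $r_x$ with leaf child $x$. For each predecessor $y$, subdivide the current arc into $y$ and add an arc from the new vertex to $r_x$.

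The *lane* of $x$ is the path consisting of $r_x$ (if present), the vertices subdividing the arc into $x$, and $x$ itself. Every arc leaving a lane enters a lane of the next layer. So lanes in the same layer are incomparable, and the network is normal and semi-binary. The layer of a leaf is the number of reticulations on any path to it from the root.

Fix $Y\subseteq X$ and a switching $\sigma$. On each node $x$ of layer $j$, place the tree induced by $N_\sigma$ on the leaves of $Y$ below the first vertex of the lane of $x$, if there are any. Call these trees *tokens*, and their placement the *state* of layer $j$. The state depends only on the choices in layers greater than $j$. Together with the remaining choices, it determines the tree displayed on $Y$.

Choosing a switching amounts to making a sequence of *moves* towards layer 0. In the move from layer $j$ to layer $j-1$, each token goes to a predecessor of our choice. Each leaf of $Y$ in layer $j-1$ appears as a new token on its own node. A token alone on a node is unchanged. If exactly two tokens share a node, they are *joined* under a new root.

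### 6.2 Proof of Theorem 2(b)

Take $h\ge d^2+1$. Let layers $0,\dots,h-1$ have $d$ nodes each, and let layer $h$ consist of $b$ and $c$. Every node outside layer 0 has the whole preceding layer as its predecessors. Build $N$ by inserting $c$ before $b$, and $N'$ by inserting $b$ before $c$, with everything else the same. For $x$ in layer $h-1$, the set $\{x,b\}$ has the form $C(v)$ in $N$ but not in $N'$. So the networks are not isomorphic.

Let $|Y|\le d+1$, and let $\sigma$ be a switching of $N$. The same choices of predecessors in $N'$ give the same tree on $Y$, unless $b$ and $c$ choose the same node $x$ and $x,b,c\in Y$. In that case the token on $x$ in $N$ is $((x,b),c)$. As $Y$ has at most $d-2$ other leaves, it avoids some $d$ consecutive layers $j,\dots,j+d-1$ with $j+d-1\le h-2$.

In $N'$, move $b$ to $x$, and move $c$ to a node outside $Y$. Such a node exists because $Y$ has at most $d-1$ leaves in layer $h-1$. The tokens now present and those yet to appear number at most $d$. We can therefore reach layer $j+d-1$ with no further joins.

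Each token is then a single leaf or $(x,b)$, so it is a pendant subtree of a token in the state of layer $j$ under $\sigma$. At most $d-1$ joins, one per move, produce the tokens of that state, and the last move can put them on the required nodes. Following $\sigma$ from there gives the same tree on $Y$. By symmetry, $N$ and $N'$ display the same trees on $Y$. ∎

### 6.3 Proof of Theorem 1(b)

Constants in this proof may depend on $k$, and $n$ is large.

**The networks.** Let $w\ge3k$ be a power of two. Index $w$ *columns* by the elements of a vector space over $\mathbb F_2$, and let $g_1,g_2,\dots$ cycle through its non-zero elements. Layer $j$ has one node $(j,i)$ in each column $i$, with predecessors $(j-1,i)$ and $(j-1,i+g_j)$ when $j\ge1$.

Use $m=\lfloor n/(3kw^2)\rfloor$ *blocks* $B_1,\dots,B_m$, each consisting of $3kw$ consecutive layers, with $B_1$ nearest the root. Put the leftover leaves in the initial tree, with fixed labels. Assign the other labels to the nodes by a uniformly random bijection. This gives a random binary normal network on $n$ leaves, with $m=\Theta(n)$.

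Let $|Y|\le k$. Inside a block avoiding $Y$, any $w$ consecutive moves allow us to send one token to any column while all others keep their columns. Fewer than $k$ such steps perform any desired joins. At most $2k$ more put the tokens in any prescribed distinct columns, going through spare columns. Thus, while crossing such a block, we can join and position tokens at will.

**Default answers.** Call $Y$ *$s$-generic* if it avoids $B_s$ and no three of its leaves in $B_{s+1},\dots,B_m$ lie within three consecutive blocks. For such $Y$, each maximal run of consecutive blocks that meet $Y$ and come after $B_s$ contains at most two leaves of $Y$.

We can cross each run without joins, as follows. New tokens keep their columns, except that if two appear in the same column, the one appearing first changes column in its first move. They use at most three columns. Older tokens are moved out of these columns beforehand, in the block just below the run, and then keep their columns.

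So all tokens can reach $B_s$ as single leaves. Consequently, every forest of binary trees on these leaves, placed on any distinct nodes, occurs as a state of the top layer of $B_s$.

For any $Y$, define the *default answer* $A_s(Y)$ as follows. Take the labels of $Y$ that occur neither in $B_1,\dots,B_{s-1}$ nor among the leftover leaves. Allow every such state on these labels at the top layer of $B_s$, and collect all the resulting trees on $Y$. Then $A_s(Y)$ depends only on $Y$ and the labelling of $B_1,\dots,B_{s-1}$. It is the true answer whenever $Y$ is $s$-generic.

**The simulation.** By averaging over the random choices of an algorithm, it suffices to bound the success probability of a deterministic algorithm that makes at most $q=\varepsilon m^2$ queries. Here $\varepsilon>0$ is a small constant. We let the algorithm stop if its answers are consistent with no network.

Simulate it in phases $s=1,\dots,h$, where $h=\lfloor m/2\rfloor$. In phase $s$, answer the current query $Y$ with $A_s(Y)$ if $Y$ avoids $B_s$. Otherwise end the phase and pass the same query to the next phase. Stop when the algorithm halts or phase $h$ ends. The simulation through phase $s$ depends only on the labelling of $B_1,\dots,B_s$.

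Conditional on that labelling, the other labels are uniformly distributed over at least $m/2$ blocks. Three given labels among them lie within three consecutive blocks with probability $O(m^{-2})$. So each query answered in phase $s$ fails to be $s$-generic with conditional probability $O(m^{-2})$. At most $q$ queries are answered in all. For small $\varepsilon$, the probability that any simulated answer is wrong is therefore at most $1/50$.

Put $\ell=\lfloor m/(200k)\rfloor$. Call a phase *short* if it ends with fewer than $\ell$ queries answered in it. Given the labelling of $B_1,\dots,B_{s-1}$, the queries examined in phase $s$ form an initial segment of a fixed sequence. The first $\ell$ of them contain at most $k\ell$ labels, each of which lies in $B_s$ with probability at most $2/m$. So each phase is short with probability at most $1/100$.

By Markov's inequality, with probability at least $49/50$ fewer than $h/2$ phases are short. For small $\varepsilon$ we have $q<\ell h/2$, and on this event the algorithm halts before phase $h$ ends.

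Hence, with probability at least $24/25$, the simulation is the complete true run. But an output of the simulation depends only on the labelling of $B_1,\dots,B_h$. Given that labelling, the output puts a fixed remaining label in its correct block with probability at most $2/m$. Since a network determines the layers of its leaves, the algorithm succeeds with probability at most $1/25+2/m<2/3$. Thus $\Omega(m^2)=\Omega(n^2)$ queries are necessary. ∎
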